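\documentclass[twoside,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}
\newcommand{\uh}{\upharpoonright}

\title{A Short Proof of the Relative Definability of $n$-Generics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Wang proved Jockusch's conjecture that each $n$-generic set $G$ computes a set $X$ in which $G$ is $\Sigma^0_n$ but not $\Pi^0_n$. We give a short proof. The set $X$ is obtained by applying one explicit Boolean rule $n$ times, and each bit of $X$ depends on at most $n+1$ bits of $G$. The verification rests on a single combinatorial lemma about finite strings. We also recover Wang's corollaries on generalized lowness and hyperimmunity.
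\end{abstract}

\maketitle

\section{Introduction}

A set is \emph{properly $\Sigma^0_n$ in $X$} if it is $\Sigma^0_n$ but not $\Pi^0_n$ relative to $X$. For $n = 1$ and $n = 2$, Jockusch \cite{Jockusch} showed that an $n$-generic set always computes a set in which it is properly $\Sigma^0_n$. He conjectured that this holds for all $n > 0$ \cite[Conjecture 5.13]{Jockusch}, and Wang \cite{Wang} proved the conjecture. Wang builds his functional in stages, along with a second functional whose iterated limits recover the generic set. Strings are assigned \emph{deputies}, which inherit the formulas they force, and a hierarchy of \emph{constraints} controls the limits. The two devices conflict, and are reconciled by replicating constraints from strings to their deputies. The argument takes fourteen lemmas. We know of no other proof for general $n$.

In \S\ref{s:main} we prove Wang's theorem with no stages, requirements or constraints. The functional is defined in one line, and the verification consists of three short lemmas. In \S\ref{s:remarks} we derive the two corollaries of \cite{Wang}.

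Several ingredients come from earlier work. The usual proof of Jockusch's theorem for $n = 1$ uses the set $\{\<x,y\>: x \in G \wedge \<x,y\> \notin G\}$; see \cite[\S 2.24]{DH}. Our functional iterates this operation, up to complementation, and we claim no novelty for $n \leq 2$. Coding quantifiers by trees with alternating labels is familiar from recursive structure theory, for example \cite{HW}. The plan of transferring forced formulas back and forth between two strings, and the final diagonal argument, are those of Jockusch and Wang. Lemmas \ref{lem:copy} and \ref{lem:forcing} also follow the pattern of Steel's retagging argument \cite{Steel}. Our contribution is to show that for the iterated operation the matching strings can be written down directly, although the bits of $G$ serve both as the data to be coded and as the noise that hides them. No result of these papers on relative definability is used in the proof.

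We identify sets with their characteristic functions. Strings are elements of $2^{<\omega}$. The symbol $\preceq$ denotes the initial segment relation, and $\subseteq$ always denotes inclusion of sets. A set $G$ \emph{meets} a set $S$ of strings if some $\sigma \prec G$ lies in $S$. It \emph{avoids} $S$ if for some $\sigma \prec G$ no $\tau \succeq \sigma$ lies in $S$. We use the standard characterization of genericity (see \cite{Jockusch}): $G$ is \emph{$n$-generic} if and only if it meets or avoids every $\Sigma^0_n$ set of strings. In particular, if $G$ is $1$-generic and $R$ is an infinite recursive set, then $R - G$ is infinite. Indeed, for each $l$ the strings with a $0$ at some element of $R$ above $l$ form a recursive set that cannot be avoided.

\section{The Main Theorem}\label{s:main}

\begin{theorem}[Wang]\label{thm:main}
Let $n > 0$. There is a Turing functional $\Gamma$, total on all oracles, such that every $n$-generic $G$ is properly $\Sigma^0_n$ in $\Gamma(G)$.
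\end{theorem}

Fix $n > 0$. We define $\Gamma$ and then check, for $n$-generic $G$, that
\begin{enumerate}
    \item[(A1)] $G$ is $\Sigma^0_n$ in $\Gamma(G)$;
    \item[(A2)] $\omega - G$ is not $\Sigma^0_n$ in $\Gamma(G)$.
\end{enumerate}

\subsection{The construction}

Fix a recursive bijection $\<\cdot,\cdot,\cdot\>: \omega^3 \to \omega$ with $x \leq \<k,x,y\>$ for all $k,x,y$. Call $k$ the \emph{level} of the number $\<k,x,y\>$. For $G \subseteq \omega$ put $G_0 = G$ and
\begin{equation}\label{eq:def}
    G_k = \{\<k,x,y\> : \<k,x,y\> \in G \ \text{ or } \ x \notin G_{k-1}\} \qquad (k > 0).
\end{equation}
Let $\Gamma(G) = G_n$. This completes the construction.

Think of the numbers $\<k,x,y\>$, $y \in \omega$, as the children of $x$ at level $k$. If $x \notin G_{k-1}$ then all of them are in $G_k$. If $x \in G_{k-1}$ then $G_k$ copies $G$ on them. So any finite pattern of children that is possible in the first case is also possible in the second. This asymmetry drives the proof.

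By induction on $k$, the set $G_k \cap [0,l)$ can be computed from $G \uh l$. Hence $\Gamma$ is a total Turing functional. For a string $\sigma$, let $\sigma_k$ be the common value of $G_k \cap [0,|\sigma|)$ for all $G \succ \sigma$. Define the equivalence relations
$$
    \sigma \sim_k \tau \iff |\sigma| = |\tau| \text{ and } \sigma_j = \tau_j \text{ for all } j > k.
$$

\subsection{The verification}

The first lemma gives (A1).

\begin{lemma}\label{lem:upper}
If $G$ is $1$-generic then $G$ is $\Sigma^0_n$ in $G_n$.
\end{lemma}

\begin{proof}
For all $k > 0$ and $x$ there is a $y$ with $\<k,x,y\> \notin G$, by genericity. So \eqref{eq:def} gives
$$
    x \in G_{k-1} \iff (\exists y)\ \<k,x,y\> \notin G_k.
$$
By induction, $G_{n-m}$ is $\Sigma^0_m$ in $G_n$ for $1 \leq m \leq n$.
\end{proof}

The next lemma contains all the combinatorics needed for (A2).

\begin{lemma}\label{lem:copy}
Let $k \geq 0$, and suppose that $\sigma \sim_k \tau$ and $\sigma_k \subseteq \tau_k$. Then for every $\mu \succeq \sigma$ there is $\nu \succeq \tau$ with $\mu \sim_k \nu$.
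\end{lemma}

\begin{proof}
Call $z$ \emph{new} if $|\sigma| \leq z < |\mu|$. Extend $\tau$ to a string $\nu$ of length $|\mu|$ by setting, for each new $z$ of level $j$,
\begin{equation}\label{eq:copy}
    \nu(z) = 0 \iff j > k \text{ and } z \notin \mu_j.
\end{equation}
We show that $\mu_k \subseteq \nu_k$ and that $\mu_j = \nu_j$ for all $j > k$. Below $|\sigma|$ these relations hold by hypothesis, so only new numbers need checking.

Let $z \in \mu_k$ be new. If $k > 0$ then $z$ has level $k$, so $\nu(z) = 1$ and $z \in \nu_k$. If $k = 0$ then $\mu(z) = 1$, so $z \in \mu_j$ for the level $j$ of $z$, and again $\nu(z) = 1$ and $z \in \nu_k$. Thus $\mu_k \subseteq \nu_k$.

Now let $j > k$, assume inductively that $\mu_{j-1} \subseteq \nu_{j-1}$, and let $z = \<j,x,y\>$ be new. If $z \in \mu_j$ then $\nu(z) = 1$, so $z \in \nu_j$. If $z \notin \mu_j$ then $\nu(z) = 0$, and $x \in \mu_{j-1} \subseteq \nu_{j-1}$ by \eqref{eq:def}, so $z \notin \nu_j$. Thus $\mu_j = \nu_j$.
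\end{proof}

It follows that whether a string forces a $\Sigma^0_m$ statement about $G_n$ depends only on its $\sim_{n-m}$-class. We prove this in a form that presupposes nothing about forcing.

\begin{lemma}\label{lem:forcing}
Let $1 \leq m \leq n$ and let $\theta(X,\vec{x})$ be a $\Sigma^0_m$ formula. There are uniformly $\Sigma^0_m$ sets of strings $S_{\vec{x}}$, closed under extension and under $\sim_{n-m}$, such that for every $n$-generic $G$ and every $\vec{x}$,
$$
    \theta(G_n,\vec{x}) \iff G \text{ meets } S_{\vec{x}}.
$$
\end{lemma}

\begin{proof}
We use induction on $m$. For $m = 1$, the formula $\theta(X,\vec{x})$ says that a certain machine with oracle $X$ halts on input $\vec{x}$. Let $S_{\vec{x}}$ be the set of $\sigma$ such that this machine halts on $\vec{x}$ with oracle $\sigma_n$, querying only numbers below $|\sigma|$. These sets are as required, since $\sigma \sim_{n-1} \tau$ implies $|\sigma| = |\tau|$ and $\sigma_n = \tau_n$.

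Let $m < n$, and write a given $\Sigma^0_{m+1}$ formula $\theta$ as $(\exists y) \neg \psi(X,\vec{x},y)$ with $\psi$ a $\Sigma^0_m$ formula. Take the sets $S_{\vec{x},y}$ for $\psi$, and put
$$
    S_{\vec{x}} = \{\sigma : (\exists y)(\forall \mu \succeq \sigma)\ \mu \notin S_{\vec{x},y}\}.
$$
These sets are uniformly $\Sigma^0_{m+1}$ and closed under extension. As $S_{\vec{x},y}$ is $\Sigma^0_m$ and closed under extension, an $n$-generic $G$ fails to meet it exactly when it avoids it. So $\theta(G_n,\vec{x})$ holds if and only if $G$ avoids some $S_{\vec{x},y}$, that is, if and only if $G$ meets $S_{\vec{x}}$.

Finally, let $\sigma \sim_{n-m-1} \tau$. Then $\sigma \sim_{n-m} \tau$ and $\sigma_{n-m} = \tau_{n-m}$, so Lemma \ref{lem:copy} applies in both directions with $k = n-m$. Since $S_{\vec{x},y}$ is closed under $\sim_{n-m}$, the string $\sigma$ has an extension in $S_{\vec{x},y}$ if and only if $\tau$ has one. Hence $\sigma \in S_{\vec{x}}$ if and only if $\tau \in S_{\vec{x}}$.
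\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
It remains to prove (A2). Let $G$ be $n$-generic, and suppose that $\omega - G = \{x: \theta(G_n,x)\}$ for a $\Sigma^0_n$ formula $\theta$. Lemma \ref{lem:forcing} gives uniformly $\Sigma^0_n$ sets $S_x$, closed under extension and under $\sim_0$, such that $G$ meets $S_x$ if and only if $x \notin G$. So $G$ does not meet the $\Sigma^0_n$ set
$$
    T = \{\nu : (\exists x < |\nu|)(\nu(x) = 1 \wedge \nu \in S_x)\},
$$
and therefore some $\rho \prec G$ has no extension in $T$.

By genericity there is an $x \geq |\rho|$ of level $0$ with $x \notin G$. Let $\sigma = (G \uh x)0$ and $\tau = (G \uh x)1$. Then $\sigma_0 \subseteq \tau_0$. Also $\sigma \sim_0 \tau$, because for $j > 0$ neither $\sigma_j$ nor $\tau_j$ contains $x$, and below $x$ both are determined by $G \uh x$. Since $x \notin G$, there is $\mu \in S_x$ with $\sigma \preceq \mu \prec G$. Lemma \ref{lem:copy} gives $\nu \succeq \tau$ with $\mu \sim_0 \nu$. Then $\nu \in S_x$ and $\nu(x) = 1$, so $\nu$ is an extension of $\rho$ in $T$. This is a contradiction.
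\end{proof}

\section{Remarks}\label{s:remarks}

The proof relativizes with the same $\Gamma$. If $\theta$ mentions a further oracle $Y$, then the sets in Lemma \ref{lem:forcing} become $\Sigma^0_m$ in $Y$ and nothing else changes. So if $G$ meets or avoids every set of strings that is $\Sigma^0_n$ in $Y$, then $G$ is not $\Pi^0_n$ in $G_n \oplus Y$. This yields \cite[Conjecture 5.14]{Jockusch}, by the same deduction as in \cite{Wang}. Here $GL_n$ is the class of sets $X$ with $X^{(n)} \equiv_T (X \oplus \emptyset')^{(n-1)}$.

\begin{corollary}[Wang]
If $n > 0$ and $G$ is $(n+1)$-generic, then $G$ computes a member of $GL_{n+1} - GL_n$.
\end{corollary}

\begin{proof}
Let $X = G_n$, so that $G \leq_T X^{(n)}$ by Lemma \ref{lem:upper}. Sets that are $\Sigma^0_n$ in $\emptyset'$ are $\Sigma^0_{n+1}$, so by the remark above $G$ is not $\Pi^0_n$ in $X \oplus \emptyset'$. Hence $G \not\leq_T (X \oplus \emptyset')^{(n-1)}$ and $X \notin GL_n$. Every $(n+1)$-generic $G$ satisfies $G^{(n+1)} \equiv_T G \oplus \emptyset^{(n+1)}$ \cite[Lemma 2.6]{Jockusch}. Therefore
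$$
    X^{(n+1)} \leq_T G \oplus \emptyset^{(n+1)} \leq_T (X \oplus \emptyset')^{(n)} \leq_T X^{(n+1)},
$$
and $X \in GL_{n+1}$.
\end{proof}

Wang's second corollary extends a theorem of Anderson \cite{Anderson} on $1$-generics. Let $D_e$ be the finite set with canonical index $e$. A set $A$ is \emph{hyperimmune in $Z$} if it is infinite and there is no $f \leq_T Z$ such that the sets $D_{f(i)}$ are pairwise disjoint and all intersect $A$. Our $\Gamma$ does not give this corollary as it stands, since the numbers of level $n$ outside $G_n$ form an infinite $G_n$-recursive subset of $\omega - G$. The remedy is to read the noise in a way that allows padding by long runs of $1$'s, a device also used in \cite{Wang}.

\begin{corollary}[Wang]
Let $n > 0$. Every $n$-generic $G$ computes a set $X$ such that $G$ is $\Sigma^0_n$ in $X$ and $\omega - G$ is hyperimmune in $X^{(n-1)}$.
\end{corollary}

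\begin{proof}
List $\omega - G$ as $p_0 < p_1 < \cdots$ and let $G^* = \{z : p_z \text{ is odd}\}$. Keep $G_0 = G$, but in \eqref{eq:def} replace ``$\<k,x,y\> \in G$'' by ``$\<k,x,y\> \in G^*$''. Let $X = G_n$. Write $\|\sigma\|$ for the number of $0$'s in $\sigma$. A string $\sigma \prec G$ determines $G^*$ and every $G_k$ below $\|\sigma\|$. Define $\sigma^*$, $\sigma_k$ and $\sim_k$ accordingly, with $\|\cdot\|$ in place of length.

Each further $0$ of a string can be placed at an odd or an even position at will. So $G^*$ contains no infinite recursive set, by genericity, and Lemma \ref{lem:upper} still holds. For the same reason we can use \eqref{eq:copy} to prescribe $\nu^*(z)$ for $\|\sigma\| \leq z < \|\mu\|$, and then the proof of Lemma \ref{lem:copy} goes through for $k > 0$. Lemma \ref{lem:forcing} uses only these cases, so it still holds, with queries bounded by $\|\sigma\|$ when $m = 1$. In place of the case $k = 0$ we have:
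\begin{equation}\label{eq:pad}
    \text{if } \rho \preceq \mu \text{ and } d \geq |\mu|, \text{ then } \mu \sim_0 \nu \text{ for some } \nu \succeq \rho 1^d.
\end{equation}
Indeed, extend $\rho 1^d$ to $\nu$ with $\|\nu\| = \|\mu\|$, prescribing $\nu^*(z)$ for $\|\rho\| \leq z < \|\mu\|$ by \eqref{eq:copy} with $k = 0$. The padding ensures $\mu_0 \subseteq \nu_0$, and the last paragraph of the proof of Lemma \ref{lem:copy} gives $\mu \sim_0 \nu$.

Suppose that $f \leq_T X^{(n-1)}$ and that the sets $D_{f(i)}$ are pairwise disjoint and all intersect $\omega - G$. The range of $f$ is $\Sigma^0_n$ in $X$. Let $S_e$ be the sets given by Lemma \ref{lem:forcing} for a $\Sigma^0_n$ formula defining it. Then $G$ does not meet the $\Sigma^0_n$ set
$$
    T = \{\nu : (\exists e)(\nu \in S_e \wedge (\forall x \in D_e)\ \nu(x) = 1)\},
$$
so some $\rho \prec G$ has no extension in $T$. By disjointness there is an $e$ in the range of $f$ with $\min D_e \geq |\rho|$. Take $\mu \in S_e$ with $\rho \preceq \mu \prec G$ and $|\mu| > \max D_e$. Then \eqref{eq:pad} gives an extension of $\rho$ in $T$, a contradiction.
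\end{proof}

Wang \cite{Wang} also asks whether the set $X$ can be chosen $n$-generic, and whether an analogous theorem holds for random sets. The present argument does not answer either question. In particular, $G_n$ lies inside a single level and so is not even $1$-generic.

\begin{thebibliography}{9}

\bibitem{Anderson}
B.~A. Anderson, \emph{Relatively computably enumerable reals}, Arch. Math. Logic \textbf{50} (2011), 361--365; arXiv:0705.0776.

\bibitem{DH}
R.~G. Downey and D.~R. Hirschfeldt, \emph{Algorithmic Randomness and Complexity}, Springer, New York, 2010.

\bibitem{HW}
D.~R. Hirschfeldt and W.~M. White, \emph{Realizing levels of the hyperarithmetic hierarchy as degree spectra of relations on computable structures}, Notre Dame J. Formal Logic \textbf{43} (2002), 51--64.

\bibitem{Jockusch}
C.~G. Jockusch, Jr., \emph{Degrees of generic sets}, in: Recursion Theory: its Generalisations and Applications, London Math. Soc. Lecture Note Ser. \textbf{45}, Cambridge Univ. Press, 1980, 110--139.

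\bibitem{Steel}
J.~R. Steel, \emph{Forcing with tagged trees}, Ann. Math. Logic \textbf{15} (1978), 55--74.

\bibitem{Wang}
W.~Wang, \emph{Relative definability of $n$-generics}, arXiv:1511.08875, 2015.

\end{thebibliography}

\end{document}
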